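\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Class groups with a repeated largest invariant factor]{A characterization of class groups with a repeated largest invariant factor via sets of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, class groups, sets of lengths, zero-sum sequences, cross numbers}
\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and with a prime divisor in each class. It is conjectured that, with four small exceptions, $G$ can be recovered from the sets of lengths of $H$. We prove this for classes of groups with arbitrarily many distinct invariant factors. Let $G=F\oplus C_n^a$, where $a\ge2$, the exponent of $F$ is a proper divisor of $n$, and the rank of $G$ is at most a constant times $n^{1/11}$. We show that sets of lengths determine the $p$-rank of $G$ for every prime $p$, and that they determine $G$ if $a=2$ or if $n$ is squarefree. No further condition is imposed on $F$, and no information on Davenport constants is used.
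\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{1}

Let $H$ be a Krull monoid with finite class group $G$ and with a prime divisor in each class, for instance the monoid of nonzero integers of a number field. The set of lengths $\mathsf L(b)$ of an element $b\in H$ consists of all $k$ such that $b$ is a product of $k$ irreducible elements. The system $\mathcal L(H)$ of all these sets equals the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$. The Characterization Problem asks whether anything is lost in passing from $G$ to $\mathcal L(G)$. The expected answer is the following (see \cite[Conjecture 6.7]{Ge16} and \cite[Section 7.3]{GHK}).

\begin{enumerate}
\item[] If $G$ is a finite abelian group other than $C_1,C_2,C_3,C_2^2$, then every abelian group $G'$ with $\mathcal L(G')=\mathcal L(G)$ is isomorphic to $G$.
\end{enumerate}

For cyclic groups and elementary $2$-groups see \cite[Theorem 7.3.3]{GHK}. Schmid \cite{Sc09} settled $C_n^2$, and Geroldinger and Schmid \cite{GS19} settled all groups of rank two. Geroldinger and Zhong \cite{GZ17} were the first to treat groups with unknown Davenport constant, namely $C_n^r$ with $r\le(n+2)/6$. Zhong extended this range \cite{Zh16,Zh17} and recently completed the case of the groups $C_n^r$ \cite{Zh26}. The proofs for $C_n^r$ extract a few numerical invariants from $\mathcal L(G)$, which is enough for a group described by two parameters. In general one has to recover a whole chain of invariant factors. The difficulty is that the arithmetic of a small cyclic summand can be imitated inside the large ones.

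We recover the whole chain for many groups whose two largest invariant factors coincide. As in \cite{GZ17}, the exponent has to be large compared with the rank $\mathsf r(G)$.

\begin{theorem}\label{1.1}
There is an absolute constant $c_0$ with the following property. Let $G=F\oplus C_n^a$, where $a\ge2$ and $F$ is a finite abelian group whose exponent is a proper divisor of $n$, and suppose that $n\ge c_0\mathsf r(G)^{11}$. Let $G'$ be an abelian group with $\mathcal L(G')=\mathcal L(G)$.
\begin{enumerate}
\item If $a=2$, then $G'\cong G$.
\item For every prime $p$, the groups $G$ and $G'$ have the same $p$-rank. If $n$ is squarefree, then $G'\cong G$.
\item For every prime $p>(a+1)!$, the $p$-components of $G$ and $G'$ are isomorphic.
\end{enumerate}
\end{theorem}

The invariant factors of $F$ may occupy every scale between $2$ and $n/2$. For example, for each $q\ge2$ and all large $k$, the theorem characterizes the group
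\[
C_q\oplus C_{q^2}\oplus\ldots\oplus C_{q^{k-1}}\oplus C_{q^k}\oplus C_{q^k}.
\]
We do not prove the full conjecture. Our argument leaves open the groups with $a=1$, the groups of larger rank and, if $a\ge3$, the $p$-components with $p\le(a+1)!$ and $p^2\mid n$.

The proof studies long sets of lengths $L$ for which $\max L-L$ lies in a prescribed set $N$ and $\max L/\min L$ is large. For $N=d\N_0$ this is Zhong's idea of refined elasticities \cite{Zh17}. We use sets $N$ whose small elements cluster around the multiples of a large divisor of $n$. Such a set forces a rigid structure on longest factorizations, and the position of a length within its cluster counts cyclic summands of a given order.

Section \ref{2} collects the results we quote. Section \ref{3} develops the method. In Section \ref{4} we deduce Theorem \ref{1.1} and show that, for many of these groups, an inclusion of systems of sets of lengths is equivalent to an embedding of groups (Corollary \ref{4.1}).

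\section{Background on Krull monoids and their sets of lengths}\label{2}

We follow the notation of \cite{GHK}. For integers $i,j$, we write $[i,j]$ for the set of integers $k$ with $i\le k\le j$.

Let $G$ be a finite abelian group. For $m\ge2$, let $\mathsf r_m(G)$ be the largest $k$ such that $C_m^k$ embeds into $G$, and let $G[m]=\{g\in G\mid mg=0\}$. For a prime power $m=p^e$ we have
\[
\mathsf r_m(G)=\dim_{\mathbb F_p}(p^{e-1}G)[p].
\]
A finite abelian group $G'$ embeds into $G$ if and only if $\mathsf r_m(G')\le\mathsf r_m(G)$ for all prime powers $m$.

A \emph{sequence} over $G_0\subset G$ is an element $S=\prod_{g\in G_0}g^{\mathsf v_g(S)}$ of the free abelian monoid with basis $G_0$. Its sum is $\sigma(S)$ and its support is $\supp(S)$. Every function $w\colon G_0\to\mathbb R$ is extended to sequences by $w(S)=\sum_g\mathsf v_g(S)w(g)$. The function $g\mapsto1/\ord(g)$ gives the \emph{cross number} $\mathsf k(S)$. The sequences with sum zero form the monoid $\mathcal B(G_0)$, and $\mathcal A(G_0)$ is its finite set of atoms. We call the atoms $g^{\ord(g)}$ \emph{pure}. A sequence is \emph{zero-sum free} if no atom divides it. We set $\mathcal L(G)=\{\mathsf L(B)\mid B\in\mathcal B(G)\}$, also for infinite $G$.

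\begin{proposition}\label{2.1}~
\begin{enumerate}
\item A Krull monoid $H$ with class group $G$ and a prime divisor in each class satisfies $\mathcal L(H)=\mathcal L(G)$.
\item If $G$ is finite and $\mathcal L(G')=\mathcal L(G)$, then $G'$ is finite.
\item If $G$ is finite and $T$ is a zero-sum free sequence over $G$, then $\mathsf k(T)\le\log|G|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1, see \cite[Theorem 3.4.10]{GHK}. By \cite{Ka99}, the system of an infinite group contains $\{2,k\}$ for all $k\ge2$, which gives 2. For 3, see \cite[Section 5.5]{GHK} or the statement in \cite[Theorem 1.4]{Gi07}.
\end{proof}

The next statement is a direct consequence of \cite{GZ17,Zh16}.

\begin{proposition}\label{2.2}
Let $G$ and $G'$ be finite abelian groups with $\mathcal L(G')=\mathcal L(G)$, let $n=\exp(G)$, and suppose that $2\le\mathsf r(G)\le(n-2)/4$. Then $\exp(G')=n$ and $\mathsf r_n(G')=\mathsf r_n(G)$.
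\end{proposition}

\begin{proof}
The first assertion is \cite[Proposition 3.8]{GZ17}. Let $\Delta_1(G)$ be the set of all $d$ such that $\mathcal L(G)$ contains arbitrarily long almost arithmetical progressions with difference $d$. Then $\Delta_1(G)=\Delta_1(G')$. By \cite[Proposition 2.2]{GZ17} and \cite[Proposition 3.7]{Zh16}, each $X\in\{G,G'\}$ satisfies
\[
[1,\mathsf r(X)-1]\cup I_X\subset\Delta_1(X)\subset[1,\max\{\mathsf r(X),\lfloor n/2\rfloor\}-1]\cup I_X,
\]
where $I_X=[\max\{1,n-\mathsf r_n(X)-1\},n-2]$. Let $a=\mathsf r_n(G)$. Taking $X=G$, we see that $\Delta_1(G)$ contains $n-a-1$ but not $n-a-2$. Taking $X=G'$, the second fact gives $\mathsf r_n(G')\le a$ and $\mathsf r(G')\le n-a-2$. Then the first fact gives $\mathsf r_n(G')\ge a$.
\end{proof}

\section{Admissible sets of atoms}\label{3}

\begin{center}\it
In this section $G$ and $G'$ are finite abelian groups with $\mathcal L(G')\subset\mathcal L(G)$,\\
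and we have $n=\exp(G)$, $r=\mathsf r(G)$, $a=\mathsf r_n(G)\ge2$, and $n\ge c_0r^{11}$.
\end{center}

The absolute constant $c_0$ is taken large enough for the numerical inequalities below.

Let $N\subset\N_0$. A set $\Omega$ of atoms is \emph{$N$-admissible} if $k-\mathsf L(B)\subset N$ whenever $B$ is a product of $k$ members of $\Omega$, repetitions allowed. It is \emph{closed} if, moreover, every factorization of length $k$ of such a $B$ consists of members of $\Omega$. We identify a sequence with its vector of multiplicities. The \emph{vertices} of $\Omega$ are the vertices of its convex hull, and $\supp(\Omega)$ is the union of the supports of its members. Every member is a convex combination of vertices.

The first lemma adapts an argument from \cite[Lemma 3.4]{Zh17}.

\begin{lemma}\label{3.1}
Let $\Omega'\subset\mathcal A(G')$ be $N$-admissible, and suppose that some product of $k\ge1$ members of $\Omega'$ has a factorization of length $\ell$. Then there is a nonempty closed $N$-admissible set $\Omega\subset\mathcal A(G)$ with the following property. If $w\colon\supp(\Omega)\to\mathbb R_{\ge0}$ satisfies $w(V)\ge1$ for all vertices $V$, then some atom $A$ over $\supp(\Omega)$ has $w(A)\ge k/\ell$.
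\end{lemma}

\begin{proof}
Let $B'$ be the given product. For $i\in\N$ choose $B_i\in\mathcal B(G)$ with $\mathsf L(B_i)=\mathsf L(B'^i)$. Then $ik,i\ell\in\mathsf L(B_i)$ and $ik-\mathsf L(B_i)\subset N$. Fix a factorization of $B_i$ of length $ik$. After passing to a subsequence, the multiplicity of each atom in these factorizations is either constant or tends to infinity. Let $\Omega_0\ne\emptyset$ be the set of atoms of the second kind. Any product of members of $\Omega_0$ is part of the fixed factorization of some $B_i$. Hence $\Omega_0$ is $N$-admissible.

Let $\Omega$ consist of all atoms that occur, for some $j$, in a factorization of length $j$ of a product of $j$ members of $\Omega_0$. If $B$ is a product of $j$ members of $\Omega$, then there is a product $B^*$ of some number $j^*$ of atoms such that $BB^*$ is a product of $j+j^*$ members of $\Omega_0$. Therefore $\Omega$ is $N$-admissible and closed, and $\supp(\Omega)=\supp(\Omega_0)$.

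Extend $w$ by zero to $G$. By convexity $w\ge1$ on $\Omega$, so that $w(B_i)\ge ik-O(1)$. Only boundedly many terms of $B_i$ lie outside $\supp(\Omega)$. Thus a factorization of length $i\ell$ gives
\[
w(B_i)\le i\ell\max\{w(A)\mid A\in\mathcal A(\supp(\Omega))\}+O(1).
\]
Now let $i$ tend to infinity.
\end{proof}

The counting argument in the next lemma goes back to Gomory's work on corner polyhedra \cite{Go69}.

\begin{lemma}\label{3.2}
Let $\tau\ge2\sqrt n$ be an integer such that $N\cap[1,\tau-1]=\emptyset$, and let $\Omega\subset\mathcal A(G)$ be closed and $N$-admissible. Let $V=\prod_{g\in S}g^{v_g}$ be a vertex that is not pure, where $S=\supp(V)$.
\begin{enumerate}
\item Every atom $W\ne V$ over $S$ has $\mathsf v_g(W)>\tau v_g$ for some $g\in S$.
\item We have $|S|\le2r$, $\mathsf k(V)<|S|/\tau$, and $n-n\mathsf k(V)\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every factorization of $V^\tau$ has length $\tau$. So it consists of members of $\Omega$ with average $V$, and these all equal $V$. Thus every zero-sum divisor of $V^\tau$ is a power of $V$, which proves 1. Applying 1 to $g^{\ord(g)}$ gives $\mathsf k(V)<|S|/\tau$. Since $V^n$ is a product of $n\mathsf k(V)$ pure atoms, we have $n-n\mathsf k(V)\in N$.

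Let $j=\lfloor\tau/2\rfloor$ and $g_0\in S$. Suppose that two sequences $P,Q$ over $S\setminus\{g_0\}$, with all multiplicities at most $j$, have the same sum. Then $V^jPQ^{-1}$ is a zero-sum divisor of $V^\tau$. The multiplicity of $g_0$ shows that it equals $V^j$, so $P=Q$. Hence $(j+1)^{|S|-1}\le|G|\le n^r$. As $j+1>\sqrt n$, we get $|S|\le2r$.
\end{proof}

For large divisors of $n$ it suffices to take for $N$ an arithmetical progression.

\begin{proposition}\label{3.3}
If $m\mid n$ and $m\ge8\sqrt{rn}$, then $\mathsf r_m(G')\le\mathsf r_m(G)$.
\end{proposition}

\begin{proof}
Let $k=\mathsf r_m(G)+1\le r+1$, and assume that $G'$ has independent elements $e_1,\ldots,e_k$ of order $m$. Set $e_0=-(e_1+\ldots+e_k)$, $V'=e_0e_1\cdots e_k$, and $\delta=m-k-1\ge m/2$. The atoms over $\supp(V')$ are $V'$ and the $e_i^m$. Hence $\{V'\}$ is $\delta\N_0$-admissible, and $k+1\in\mathsf L(V'^m)$. Let $\Omega$ be given by Lemma \ref{3.1}.

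If all vertices of $\Omega$ were pure, then some atom over $G$ would have cross number at least $m/(k+1)>1+\log|G|$, contrary to Proposition \ref{2.1}.3. So there is a vertex $V=\prod_{g\in S}g^{v_g}$ to which Lemma \ref{3.2} applies with $\tau=\delta$. We have
\[
n\mathsf k(V)\equiv n\equiv(k+1)n/m\pmod\delta\quad\text{and}\quad 0<(k+1)n/m<\delta.
\]
Thus $\mathsf k(V)\ge(k+1)/m$. Since $(k+1)^2\le m$, it follows that
\begin{equation}\label{e1}
|S|>\delta\,\mathsf k(V)\ge k+1-(k+1)^2/m\ge k.
\end{equation}

The lattice $\Lambda=\{x\in\Z^S\mid\sum_gx_gv_gg=0\}$ contains $n\Z^S$ and $\mathbf1=(1,\ldots,1)$. We claim that $\Lambda\subset m\Z^S+\Z\mathbf1$. Otherwise there are $x\in\Lambda$ and $g',g''\in S$ with $m\nmid x_{g'}-x_{g''}$. Passing to a multiple of $x$, we may suppose that this difference has distance at least $m/3$ from $m\Z$. Adding an element of $n\Z^S+\Z\mathbf1$, we arrange that $x_{g''}=0$, that $j:=x_{g'}\in[n,2n-1]$, and that the other coordinates lie in $[0,n-1]$.

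The zero-sum sequence $X=\prod_gg^{v_gx_g}$ divides $V^j$, and $V$ divides neither $X$ nor $V^jX^{-1}$. So $V^j$ is a product of some number $\ell$ of atoms different from $V$. Lemma \ref{3.2} gives $\ell\le j|S|/\delta\le8rn/m$. By admissibility $j-\ell=i\delta$ with $0\le i\le4n/m$. Therefore
\[
|j-im|=|\ell-i(k+1)|\le8rn/m\le m/8,
\]
a contradiction. The claim shows that $C_m^{|S|-1}$ is a quotient of $\Z^S/\Lambda$, which embeds into $G$. Hence $|S|-1\le\mathsf r_m(G)=k-1$, contrary to \eqref{e1}.
\end{proof}

For the rest of the section, $m=p^e>1$ is a prime power with $m\mid n$ and $m<8\sqrt{rn}$, and we set $u=n/m$.

For an integer vector $x$, let $|x|=\sum_i|x_i|$, and let $\|x\|$ be the minimum of $|x'|$ over all $x'\equiv x\pmod n$ (the Lee weight of $x$). For $\mathbf c\in[1,m-1]^a$ we set
\[
t(\mathbf c)=\min\{\|ju\mathbf c\|\mid j\in[1,m-1]\}.
\]
We choose $\mathbf c$ as follows and put $t=t(\mathbf c)$.
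\begin{enumerate}
\item[(C1)] If $e=1$, then $\mathbf c$ is a vector with maximal $t(\mathbf c)$.
\item[(C2)] If $e\ge2$ and $m\le n^{1/4}$, then $\mathbf c=(1,\ldots,1)$. Here $t=au$.
\item[(C3)] If $e\ge2$ and $m>n^{1/4}$, then $\mathbf c=(1,\ldots,1,b)$, where $\sqrt m/3\le b\le\sqrt m/2$ and $p\nmid a-1+b$. Here $t=(a-1+b)u<n$.
\end{enumerate}
To check the value in (C3), note that $b\ge a$ and that it suffices to consider $j\le m/2$. If $jb\le m/2$, then $\|ju\mathbf c\|=j(a-1+b)u$. Otherwise $\|ju\mathbf c\|\ge ju>2bu$.

The vectors of (C2) and (C3) can also be formed when $e=1$. So in all cases $u\mid t$ and $n^{3/4}/(9r^{1/4})\le t\le an/2$. We set
\[
\tau=\min\{t,n-2\}\quad\text{and}\quad K=r\log_2n.
\]
Since $u>\sqrt{n/r}/8$ and $n\ge c_0r^{11}$, we have
\begin{equation}\label{e2}
\tau\ge\max\{2\sqrt n,4K\}\quad\text{and}\quad 3K+8r^2n/\tau\le u/20.
\end{equation}

We have two ways of finding short vectors.

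\begin{lemma}\label{3.4}~
\begin{enumerate}
\item Let $e=1$, $d\le a$, and $x\in u\Z^d$. Then $\|jx\|\le t-(a-d)u$ for some $j\in[1,p-1]$.
\item Let $p>(a+1)!$ and $d\le a+1$. A lattice containing $n\Z^d$ with index at least $p$ has an element $x$ with $0<|x|<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Reduce $x/u$ modulo $p$, replace its zero entries by $1$, and append $a-d$ entries $1$. The resulting vector $\mathbf c'$ satisfies $\|ju\mathbf c'\|\ge\|jx\|+(a-d)u$ for all $j\in[1,p-1]$, and $t(\mathbf c')\le t$.

2. The body $|x|<n$ has volume $(2n)^d/d!>2^dn^d/p$, so Minkowski's theorem applies.
\end{proof}

Let $s\in[1,r]$. A pair $(M,y)\in u\N_0\times\Z$ is called \emph{allowed} if it has one of the following two types.
\begin{enumerate}
\item[(I)] $(M,y)=(in,-2i)$ with $i\in\N_0$.
\item[(II)] $y=\lambda(s-1)-f$ with integers $1\le\lambda\le2M/t$ and $f\ge0$ such that
\begin{itemize}
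\item $M\ge t+fn/2$;
\item if $f\ge1$, then $M\ge n$, and even $M>n$ in case (C2);
\item if $f\ge3$, then $M\ge2n$.
\end{itemize}
\end{enumerate}
We define $N_s=\{M+y\mid(M,y)\text{ is allowed}\}$. All nonzero elements of $N_s$ are at least $\tau$. Every allowed pair satisfies
\begin{equation}\label{e3}
M<2n\ \Longrightarrow\ y\ge-2,\qquad\qquad 0<M<n\ \Longrightarrow\ y\ge s-1.
\end{equation}

For a set $E$ of group elements and $x\in\Z^E$, we denote by $E^x$ the sequence $\prod_{g\in E}(\sgn(x_g)g)^{|x_g|}$.

\begin{lemma}\label{3.5}~
\begin{enumerate}
\item Let $M\in[0,2rn]$ and $y\in\Z$ satisfy $|y|\le u/20$ and $M+y\in N_s$. Then $M$ has distance at most $u/10$ from $u\Z$. If $u\mid M$, then $(M,y)$ is allowed.
\item Suppose that $C_n^a\oplus C_m^s$ embeds into $G'$. Then there is an $N_s$-admissible set $\Omega'\subset\mathcal A(G')$ such that some product of $an-t+s+1$ of its members has a factorization of length $2$.
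\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $M+y=M'+y'$ with an allowed pair $(M',y')$. As $y'\ge-2M'/n$, we have $M'\le4rn$. Then $|y'|\le2rM'/\tau\le u/20$ by \eqref{e2}, and so $|M-M'|\le u/10$.

2. Let $g_1,\ldots,g_a,e_1,\ldots,e_s\in G'$ be independent, with $\ord(g_i)=n$ and $\ord(e_i)=m$. Write $\mathbf c=(\gamma_1,\ldots,\gamma_a)$ and set
\[
E=\{g_1,\ldots,g_a\},\qquad h=u\sum_{i=1}^a\gamma_ig_i+\sum_{i=1}^se_i.
\]
Then $\ord(h)=m$. Let $\Omega'$ consist of $h^m$, the $e_i^m$, and the $g_i(-g_i)$. By independence, the other atoms over $\supp(\Omega')$ are the $(\pm g_i)^n$ and the sequences
\[
X(j,x)=h^j(e_1\cdots e_s)^{m-j}E^x,
\]
where $j\in[1,m-1]$, $x\equiv-ju\mathbf c\pmod n$, and all $|x_i|<n$. These sequences are indeed minimal, because a zero-sum divisor with $j'\in[1,j]$ terms $h$ must contain $m-j'$ terms $e_1$. Note that $|x|\ge t$.

Let $w(\pm g_i)=1/2$ and $w(h)=w(e_i)=1/m$. Then $w=1$ on $\Omega'$, and
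\[
w((\pm g_i)^n)-1=\frac n2-1,\qquad w(X(j,x))-1=\frac{|x|}2+(s-1)\frac{m-j}m.
\]
Consider a factorization of length $\ell$ of a product of $k$ members of $\Omega'$. Suppose that it contains $f$ atoms $(\pm g_i)^n$ and $q$ atoms $X(j_\nu,x_\nu)$. Summing $w-1$ over its atoms gives
\[
k-\ell=M+\lambda(s-1)-f,\qquad M=\frac12\Big(fn+\sum_{\nu=1}^q|x_\nu|\Big),\quad\lambda=\sum_{\nu=1}^q\frac{m-j_\nu}m.
\]
These $f+q$ atoms together contain $g_i$ and $-g_i$ equally often, say $M_i$ times each. Then $u\mid M_i$ and $M=\sum_iM_i$. If $q=0$, then $(M,-f)$ has type (I).

Let $q\ge1$. Since $m\mid\sum_\nu j_\nu$, we have $q\ge2$ and $\lambda\in[1,q]$. Moreover $M\ge qt/2+fn/2$. If $f\ge1$, then some $M_i$ is at least $n$, and in case (C2) all $M_i$ are positive. If $f\ge3$, then two of the atoms $(\pm g_i)^n$ carry the same sign, so $M\ge2n$. Thus we obtain a pair of type (II), and $\Omega'$ is $N_s$-admissible.

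Finally, choose $j\in[1,m-1]$ and $x\equiv-ju\mathbf c\pmod n$ with $|x|=t$, taking $j=1$ in cases (C2) and (C3). No coordinate of $x$ vanishes. The vector $z$ with $z_i=x_i-n\sgn(x_i)$ has $|z|=an-t$, and $X(j,z)X(m-j,-z)$ is a product of $|z|+s+1$ members of $\Omega'$.
\end{proof}

We now show that this construction cannot be imitated in a group with fewer summands of order divisible by $m$.

\begin{proposition}\label{3.6}
Suppose that $\exp(G')=n$ and $\mathsf r_n(G')\ge a$. Then $\mathsf r_m(G')\le\mathsf r_m(G)$ under each of the following hypotheses.
\begin{enumerate}
\item[(a)] $e=1$.
\item[(b)] $p>(a+1)!$.
\item[(c)] $a=2$, and we do not have simultaneously $p=2$, $\mathsf r_m(G)=2$, and $\mathsf r_{n/2}(G)\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $\mathsf r_m(G')>\mathsf r_m(G)$, and set $s=\mathsf r_m(G)-a+1\in[1,r]$. Then $C_n^a\oplus C_m^s$ embeds into $G'$. Let $\Omega\subset\mathcal A(G)$ be the closed $N_s$-admissible set provided by Lemmas \ref{3.5}.2 and \ref{3.1}.

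Let $V$ be a vertex that is not pure. By Lemma \ref{3.2} and \eqref{e2}, we have $n\mathsf k(V)\le u/20$ and $n-n\mathsf k(V)\in N_s$. So $(n,-n\mathsf k(V))$ is allowed, and \eqref{e3} gives $n\mathsf k(V)\le2$. Hence $V=g(-g)$ with $\ord(g)=n$. We choose one term from each such vertex and call the resulting set $E$. We put
\[
G_1=\supp(\Omega)\setminus(E\cup-E),\qquad\Gamma=\{x\in\Z^E\mid\sigma(E^x)\in\langle G_1\rangle\}\supset n\Z^E.
\]
Then $h^{\ord(h)}\in\Omega$ for all $h\in G_1$. A subset of $G_1$ is called \emph{small} if it has at most $K$ elements. Since $K\ge\log_2|G|$, some small subset generates $\langle G_1\rangle$.

\begin{enumerate}
\item[{\bf A1.}] Every atom over a small set belongs to $\Omega$ and has cross number $1$. Every nonzero $x\in\Gamma$ has $|x|\ge\tau/2$.
\end{enumerate}

{\it Proof of {\bf A1}.} All factorizations of a product of at most $\tau$ members of $\Omega$ have the same length. So every atom dividing such a product belongs to $\Omega$. An atom over a small set $G_2$ divides $\prod_{h\in G_2}h^{\ord(h)}$, and thus belongs to $\Omega$. It is then a convex combination of pure atoms, so its cross number is $1$.

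Assume that $x\in\Gamma$ and $0<|x|<\tau/2$. Choose zero-sum free sequences $T,T'$ over a small set such that $TE^x$ and $T'E^{-x}$ have sum zero. Their product is a product of at most $|x|+2K\le\tau$ members of $\Omega$, so every atom dividing it is in $\Omega$. Take $g\in E$ with $x_g\ne0$. As $n\in\mathsf L(g^n(-g)^n)$, there is $g'\in\{g,-g\}$ with $g'^n\notin\Omega$. Then $g(-g)$ is the only vertex containing $g'$, and so every member of $\Omega$ containing $g'$ also contains $-g'$. But one of $TE^x$ and $T'E^{-x}$ contains $g'$ and not $-g'$, a contradiction. \hfill$\Box$

\smallskip
By a \emph{test} we mean two or three zero-sum sequences $T_iE^{x_i}$, each with a chosen factorization, subject to the following conditions. The $T_i$ are sequences over one small set and have $\mathsf k(T_i)\le K$, the $x_i$ add up to zero, and the \emph{height} $M=\frac12\sum_i|x_i|$ is at most $2rn$. If the chosen factorizations have total length $\ell$, we call $y=\sum_i\mathsf k(T_i)-\ell$ the \emph{offset} of the test.

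The sequence $\prod_iE^{x_i}$ is a product of $M$ vertices $g(-g)$. By {\bf A1}, $\prod_iT_i$ is a product of $\sum_i\mathsf k(T_i)$ members of $\Omega$. Hence $y\in\Z$ and $M+y\in N_s$. Also by {\bf A1}, we have $\ell\le3K+4M/\tau$, and so $|y|\le u/20$. Lemma \ref{3.5}.1 now yields the following principle.

\begin{enumerate}
\item[] {\it The height of a test has distance at most $u/10$ from $u\Z$. If it is a multiple of $u$, then height and offset form an allowed pair.}
\end{enumerate}

Let $x\in\Gamma$ have at most $a+1$ nonzero coordinates, all of absolute value at most $n/2$. There are tests with the vectors $x,-x$, and they have height $|x|$. If $x_g\ne0$, let $v$ be the vector whose only nonzero coordinate is $v_g=n\sgn(x_g)$. There are tests with the vectors $x,v-x,-v$, and they have height $|x|+n-|x_g|$. We speak of \emph{pair tests} and \emph{flip tests}, respectively.

\begin{enumerate}
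\item[{\bf A2.}] If $x\in\Gamma$ has at most $a+1$ nonzero coordinates, then $x\in u\Z^E$.
\end{enumerate}

{\it Proof of {\bf A2}.} Assume that $u\nmid x_g$. Passing to a multiple and reducing modulo $n$, we may suppose that $x_g$ has distance at least $u/3$ from $u\Z$ and that all coordinates have absolute value at most $n/2$. The heights of a pair test and a flip test differ by $n-|x_g|$. So $x_g$ has distance at most $u/5$ from $u\Z$, a contradiction. \hfill$\Box$

\begin{enumerate}
\item[{\bf A3.}] The set $E$ is independent. In particular, $|E|\le a$ and $\Gamma\subset u\Z^E$.
\end{enumerate}

{\it Proof of {\bf A3}.} Assume the contrary. Since $\mathsf r_n(G)=a$, there is a dependent subset $E'\subset E$ with $|E'|\le a+1$. By {\bf A2}, its lattice of relations $\Lambda$ satisfies $n\Z^{E'}\subsetneq\Lambda\subset u\Z^{E'}$. Choose $x\in\Lambda\setminus n\Z^{E'}$ with minimal $|x|$. Then all $|x_g|\le n/2$, and $E^x$ and $E^{-x}$ are atoms.

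We use tests in which all $T_i$ are empty. A flip test has offset at most $-3$. So \eqref{e3} gives
\begin{equation}\label{e4}
|x|-|x_g|\ge n\quad\text{whenever }x_g\ne0.
\end{equation}
The pair test shows that $(|x|,-2)$ is allowed. As $|x|>n$, this pair has type (II) with $f=\lambda(s-1)+2$. Therefore $|x|\ge t+n$, and $|x|\ge2n$ if $s\ge2$.

Under (a), we apply Lemma \ref{3.4}.1 to all but at most one of the coordinates and get $|x|\le t+n/2$ by minimality. Under (b), Lemma \ref{3.4}.2 gives $|x|<n$. Both are impossible.

Under (c), we have $|E'|\le3$, so \eqref{e4} forces $x=(\pm n/2,\pm n/2,\pm n/2)$. Then $s=1$, that is, $\mathsf r_m(G)=2$. Moreover $u\mid n/2$, so $p=2$. By minimality of $|x|$ we have $\Lambda\subset\frac n2\Z^3$, whence $\mathsf r_{n/2}(G)\ge3$. This is the situation excluded in (c). \hfill$\Box$

\begin{enumerate}
\item[{\bf A4.}] Let $x\in\Gamma\setminus n\Z^E$. Then $|x|\ge t$. If $|x|=t$ or $|x|<n$, then $\sigma(E^x)$ does not lie in a subgroup generated by at most $s$ elements of $G_1$.
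\end{enumerate}

{\it Proof of {\bf A4}.} By {\bf A3} we have $\sigma(E^x)\ne0$. Let $G_2$ be a small set with $\sigma(E^x)\in\langle G_2\rangle$. Split $\prod_{h\in G_2}h^{\ord(h)}$ into two sequences with sums $\mp\sigma(E^x)$, and remove zero-sum divisors from both. This gives zero-sum free sequences $T,T'$ such that $TE^x$ and $T'E^{-x}$ have sum zero and $1\le\mathsf k(TT')\le|G_2|$.

Suppose that $|x|$ is minimal on $\Gamma\setminus n\Z^E$. Then these two sequences are atoms, because a splitting would produce a shorter vector. So the pair test has offset at least $-1$ and yields a pair of type (II). Thus the minimum is at least $t$. If $|x|=t$, then $|x|$ is minimal and $f=0$, so the offset is at least $s-1$. If $|x|<n$, the same bound holds by \eqref{e3}. As the offset is at most $|G_2|-2$, we get $|G_2|\ge s+1$. \hfill$\Box$

\begin{enumerate}
\item[{\bf A5.}] We have $|E|=a$, and there is $z\in\Gamma$ such that $\sigma(E^z)$ has order $m$. In case (C3) we may take $|z|=t$.
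\end{enumerate}

{\it Proof of {\bf A5}.} Let $w=1/2$ on $E\cup-E$, and let $w(h)=1/\ord(h)$ for $h\in G_1$. By Lemma \ref{3.1} there is an atom $A$ over $\supp(\Omega)$ with
\[
w(A)\ge(an-t+s+1)/2>n/2.
\]
So $A$ is none of the atoms $g(-g)$ and $(\pm g)^n$ with $g\in E$. By Proposition \ref{2.1}.3, it is not an atom over $G_1$. Therefore $A=TE^z$, where $T$ is a zero-sum free sequence over $G_1$, $0\ne z\in\Gamma$, and all $|z_g|\le n-u$. We have $|z|\ge an-t-2K$. Since $|z|$ and $an-t$ are multiples of $u>2K$, it follows that $|z|\ge an-t$.

In case (C1), $\sigma(E^z)$ has order $p=m$, and Lemma \ref{3.4}.1 together with {\bf A4} gives $|E|=a$. In case (C2), we have $|z|\ge a(n-u)$. So $|E|=a$ and all $z_g$ equal $\pm(n-u)$, which proves the assertion.

In case (C3), we have $|z|>(a-1)n$. So $|E|=a$ and no $z_g$ vanishes. Replacing each $z_g$ by $z_g-n\sgn(z_g)$, we obtain $|z|\le t$, and hence $|z|=t$ by {\bf A4}. As $p\nmid t/u$, some $z_g/u$ is prime to $p$. Thus $\sigma(E^z)$ has order $m$. \hfill$\Box$

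\smallskip
Next we select generators in a $p$-group, as in \cite[Lemma 3.3]{GZ17}. Let $P$ be the $p$-component of $\langle G_1\rangle$, let $Q=p^{e-1}P$, and let $d=\mathsf r_p(Q)$. Lifting a basis of $Q/pQ$, we find a set $G_2\subset G_1$ of $d$ elements such that suitable multiples of them, one for each element, generate $Q$. Any $i$ of these multiples generate a subgroup of rank $i$.

The space $(p^{e-1}G)[p]$ has dimension $a+s-1$. It contains $\langle E\rangle[p]$ and $Q[p]$, which have dimensions $a$ and $d$. So their intersection $W$ has dimension at least $d-s+1$. Also $0\ne p^{e-1}\sigma(E^z)\in W$. If $d>s$, then every $s$-dimensional subspace of $Q[p]$ meets $W$ nontrivially. Consequently,
\begin{equation}\label{e5}
\langle G_3\rangle\cap W\ne\{0\}\quad\text{for every }G_3\subset G_2\text{ with }|G_3|=\min\{s,d\}.
\end{equation}
Take a nonzero element of such an intersection. We claim that, unless $a=p=2$ and $e\ge2$, it has a nonzero multiple $\sigma(E^x)$ with $|x|\le t$ or $|x|<n$. Under (a) or (b), this follows from Lemma \ref{3.4}. If $a=2$ and $p$ is odd, we reduce both coordinates to absolute value less than $n/2$. Such a multiple contradicts {\bf A4}.

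\smallskip
It remains to treat $a=p=2$ and $e\ge2$. Set
\[
x_1=(n/2,0),\quad x_2=(0,n/2),\quad x_0=x_1+x_2,\quad\omega_i=\sigma(E^{x_i}).
\]
By {\bf A4}, each intersection in \eqref{e5} equals $\{0,\omega_0\}$. Fix $G_3$. We can split $\prod_{h\in G_3}h^{\ord(h)}$ into two sequences with sum $\omega_0$. So there is a zero-sum free sequence $T_0$ over $G_3$ with $\sigma(T_0)=\omega_0$ and $\mathsf k(T_0)\le s/2$. The sequences $T_0E^{\pm x_0}$ are atoms, since a splitting would contradict {\bf A4}. They form a test of height $n$ with offset $2\mathsf k(T_0)-2\in[-1,s-2]$. This pair must have type (II) with $f\ge1$, which rules out (C2). Thus we are in case (C3). A pair of type (II) with $M=n$ has $f\le1$, so we also obtain
\begin{equation}\label{e6}
\mathsf k(T_0)=s/2.
\end{equation}

Since $|z|/u=t/u$ is odd, $\frac m2\sigma(E^z)$ equals $\omega_1$ or $\omega_2$. Hence $W=\{0,\omega_0,\omega_1,\omega_2\}$. By {\bf A4} we have $d>s$, and $d\le a+s-1$ gives $d=s+1$. Write $G_2=\{h_0,\ldots,h_s\}$. We identify the sequences $\prod_ih_i^{\theta_i\ord(h_i)}$, where $0\le\theta_i<1$, with the elements $\theta=(\theta_0,\ldots,\theta_s)$ of the group $\bigoplus_i\frac1{\ord(h_i)}\Z/\Z$. On this group $\sigma$ is a homomorphism, and $\mathsf k(\theta)+\mathsf k(-\theta)\le s+1$.

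Let $T$ be such a sequence with $\sigma(T)=\omega_j$, where $j\in\{1,2\}$. The test formed by $TE^{\pm x_j}$ has height $n/2$. By \eqref{e3} its offset $2\mathsf k(T)-\ell$ is at least $s-1$, so $\mathsf k(T)\ge(s+1)/2$. Applying this to both $\theta$ and $-\theta$, we find
\begin{equation}\label{e7}
\mathsf k(\theta)=(s+1)/2\quad\text{whenever }\sigma(\theta)\in\{\omega_1,\omega_2\}.
\end{equation}
It follows that $\ell=2$, so $TE^{x_j}$ is an atom. Choose such sequences $T_1$ and $T_2$ for $j=1$ and $j=2$. The three atoms $T_1E^{x_1}$, $T_2E^{x_2}$, $T_0E^{-x_0}$ form a test of height $n$ with offset $3s/2-2$. Thus $s$ is even, and $3s/2-2=\lambda(s-1)-f$ with $\lambda\ge1$ and $f\in\{0,1\}$. The right-hand side is at most $s-1$ or at least $2s-3$. Both alternatives force $s=2$.

By \eqref{e6}, for each $i\in[0,2]$ there is now an element $\theta^{(i)}$ with sum $\omega_0$ whose $i$th coordinate is $0$ and whose other two coordinates add up to $1$. Its order is even. The element $\eta^{(i)}$ of order two in $\langle\theta^{(i)}\rangle$ has these two coordinates equal to $1/2$. We have $\sigma(\eta^{(i)})\in\{0,\omega_0\}$ and $\eta^{(0)}+\eta^{(1)}+\eta^{(2)}=0$. So, after renumbering, $\sigma(\eta^{(0)})=0$. Then the order of $\theta^{(0)}$ is divisible by $4$, and $(0,\frac14,\frac34)\in\langle\theta^{(0)}\rangle$.

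Therefore the nonempty set $\sigma^{-1}(\{\omega_1,\omega_2\})$ is invariant under negation and under addition of $(\frac12,0,\frac12)$ and of $(0,\frac14,\frac34)$. The first two operations lead to an element $\theta$ with $\theta_0\le1/4$, and the third one also gives $\theta_1<1/4$. Then $\mathsf k(\theta)<3/2$, contrary to \eqref{e7}.
\end{proof}

\section{Proof of the Main Result and inclusions between systems of sets of lengths}\label{4}

\begin{proof}[Proof of Theorem \ref{1.1}]
We have $\exp(G)=n$ and $\mathsf r_n(G)=a$. By Propositions \ref{2.1}.2 and \ref{2.2}, the group $G'$ is finite, $\exp(G')=n$, and $\mathsf r_n(G')=a$.

Propositions \ref{3.3} and \ref{3.6}(a) give $\mathsf r_p(G')\le\mathsf r_p(G)$ for every prime $p\mid n$. In particular $\mathsf r(G')\le\mathsf r(G)$, so Section \ref{3} also applies with $G$ and $G'$ interchanged. Hence all $p$-ranks agree. If $n$ is squarefree, they determine the group, and this proves 2. In the same way, Propositions \ref{3.3} and \ref{3.6}(b) give $\mathsf r_m(G')=\mathsf r_m(G)$ for all powers $m$ of a prime $p>(a+1)!$. This proves 3.

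Let $a=2$. By Propositions \ref{3.3} and \ref{3.6}(c), we have $\mathsf r_q(G')=\mathsf r_q(G)$ for all odd prime powers $q$. Assume that $G'\not\cong G$. By symmetry we may suppose that $\mathsf r_m(G')>\mathsf r_m(G)$ for some power $m$ of $2$ dividing $n$. The same two propositions show that $\mathsf r_m(G)=2$ and $\mathsf r_{n/2}(G)\ge3$. Then $m\nmid n/2$, so $m$ is the largest power of $2$ dividing $n$, and $\mathsf r_m(G')\ge3$. Every odd prime power $q$ dividing $n$ also divides $n/2$, so $\mathsf r_q(G')=\mathsf r_q(G)\ge3$. It follows that $\mathsf r_n(G')\ge3$, a contradiction. This proves 1.
\end{proof}

An embedding $G'\hookrightarrow G$ always gives $\mathcal L(G')\subset\mathcal L(G)$. The converse fails in general, and inclusions between systems are studied in \cite{GS20}. Since Section \ref{3} uses only one inclusion, it yields the converse in the following situation.

\begin{corollary}\label{4.1}
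Let $G=F\oplus C_n^a$ be as in Theorem \ref{1.1}. Suppose that $a=2$ and $\exp(F)\ne n/2$, or that $p^2\nmid n$ for all primes $p\le(a+1)!$. Let $G'$ be a finite abelian group of exponent $n$ containing $C_n^a$. Then $\mathcal L(G')\subset\mathcal L(G)$ if and only if $G'$ is isomorphic to a subgroup of $G$.
\end{corollary}

\begin{proof}
Suppose that $\mathcal L(G')\subset\mathcal L(G)$. If $a=2$, $n$ is even, and $\exp(F)\ne n/2$, then $\mathsf r_{n/2}(G)=2$. So under either hypothesis, Proposition \ref{3.3} or Proposition \ref{3.6} applies to every prime power $m$ dividing $n$. Thus $\mathsf r_m(G')\le\mathsf r_m(G)$ for all prime powers $m$, and $G'$ embeds into $G$.
\end{proof}

\end{document}
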